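\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbf P}
\newcommand\EE{\mathbf E}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Prob}{P}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}

\title{The step of a random nilpotent group in the matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two random words of length $\ell$ in the standard generators of $U_n(\Z)$ generate a nilpotent group. We describe the asymptotics of its step over the whole range of $\ell=\ell(n)$. Step $k$ appears at $\ell=cn^{1-1/k}$, with an explicit limiting probability. The step becomes linear in $n$ when $\ell$ has order $n\log n$, and from there on it falls short of $n-1$ by about $n^2/(2\pi\ell)$. At $\ell=cn^2$ this shortfall is asymptotically Poisson, and the probability of full step tends to $e^{-1/(2\pi c)}$.
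\end{abstract}

\maketitle

\section{Introduction}

This paper determines the step of a random torsion-free nilpotent group. The lower central series of a group $G$ is defined by $G_0=G$ and $G_i=[G,G_{i-1}]$, and the \emph{step} of $G$ is the least $s$ for which $G_s$ is trivial. We refer to \cite{mks} for background.

A random nilpotent group can be produced as a quotient of a free nilpotent group \cite{cordes}, or as a subgroup of the group $U_n(\Z)$ of upper unitriangular integer matrices. The second model is due to Delp, Dymarz and Schaffer-Cohen \cite{dds}. Let $A_i$ be the identity matrix with an extra $1$ in position $(i,i+1)$. Let $V$ and $W$ each be a product of $\ell$ letters, all drawn independently and uniformly from $\{A_1^{\pm1},\dots,A_{n-1}^{\pm1}\}$, and put
\[
G_{\ell,n}=\langle V,W\rangle,\qquad s=\text{the step of }G_{\ell,n}.
\]
Always $s\le n-1$, and in case of equality the group has \emph{full step}. We let $n\to\infty$ with $\ell=\ell(n)\ge1$. The symbols $O$, $o$, $\omega$, $\sim$ have their usual meanings, and \emph{a.a.s.}\ means with probability tending to $1$.

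In \cite{dds} the threshold for $G_{\ell,n}$ to be abelian is located at $\ell=c\sqrt n$, where the limiting probability is $e^{-2c^2}$. It is also shown there that full step a.a.s.\ fails for $\ell\in o(n^2)$ and holds for $\ell\in\omega(n^3)$. Harris \cite{harris} closed this gap by proving full step for $\ell\in\omega(n^2)$. These results do not give the probability of full step at $\ell=cn^2$, and between $\sqrt n$ and $n^2$ they say only that $1<s<n-1$.

Our main theorem gives the step throughout this range. It is expressed through one function $\xi$ of $\lambda=\ell/(n-1)$, which measures the typical distance between places where the pair $V,W$ breaks apart. The definition is in Section \ref{sec:xi}.

\begin{theorem}\label{thm:main}
There are a function $\xi\colon(0,\infty)\to(0,\infty)$ and a constant $c_0>0$, with
\[
\xi(\lambda)\sim\frac1{\log(1/\lambda)}\ \text{ as }\lambda\to0,
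\qquad e^{c_0\lambda}\le\xi(\lambda)\le e^{2\lambda}\ \text{ for large }\lambda,
\]
such that the following hold with $\xi=\xi(\ell/(n-1))$.
\begin{enumerate}
\item If $\xi\in o(n)$, then for every $\eps\in(0,1)$, a.a.s.
\[
(1-\eps)\,\xi\log(n/\xi)-1\le s\le(1+\eps)\,\xi\log(n/\xi).
\]
\item If $n/\xi\to\theta\in(0,\infty)$, then $s/n$ converges in distribution to the length of the longest piece into which a Poisson process of rate $\theta$ cuts $[0,1]$.
\item If $\xi\in\omega(n)$ and $\ell\in o(n^2)$, then
\[
\frac{n-1-s}{n^2/(2\pi\ell)}\to1\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

For $\ell\in o(n)$ this says that $s=(1+o(1))\log n/\log(n/\ell)+O(1)$ a.a.s. It also gives a third threshold, at $n\log n$: a.a.s.\ $s\le n^{1-\eps}$ if $\ell\le(\frac12-\eps)n\log n$, while $s/n\to1$ in probability if $\ell\ge Cn\log n$ for a large constant $C$. At the two ends of the range we find the exact value of $s$.

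\begin{theorem}\label{thm:small}
Fix $k\ge2$ and $c>0$, and let $\ell\sim cn^{1-1/k}$. Then a.a.s.\ $s\in\{k-1,k\}$, and
\[
\Prob(s=k-1)\to e^{-\nu_kc^k},\qquad
\nu_k=\begin{cases}2^k-2&\text{if $k$ is odd,}\\2^k-2^{k/2}&\text{if $k$ is even.}\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:full}
Let $Z$ be the number of $i$ with $V_{i,i+1}=W_{i,i+1}=0$.
\begin{enumerate}
\item If $\ell\in\omega(n^{3/2})$, then a.a.s.\ $s=n-1-Z$.
\item If $\ell\sim cn^2$, then $n-1-s$ converges in distribution to a Poisson variable of mean $1/(2\pi c)$. In particular, the probability of full step tends to $e^{-1/(2\pi c)}$.
\end{enumerate}
\end{theorem}

The case $k=2$ of Theorem \ref{thm:small} gives the limit $e^{-2c^2}$ of \cite{dds}. Theorem \ref{thm:full} contains Harris's theorem, since a.a.s.\ $Z=0$ when $\ell\in\omega(n^2)$. The picture below shows the approximate step against $\ell$.

\begin{center}
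\begin{tikzpicture}
\draw[->] (0,0)--(11.6,0);
\foreach \x/\t in {1.2/{\sqrt n},3.9/{n},6.9/{n\log n},10/{n^2}}
 {\draw (\x,.15)--(\x,-.15); \node at (\x,-.5) {$\t$};}
\node at (.6,.55) {$1$};
\node at (2.55,.55) {$\frac{\log n}{\log(n/\ell)}$};
\node at (5.4,.55) {$\xi\log(n/\xi)$};
\node at (8.45,.55) {$n-1-\frac{n^2}{2\pi\ell}$};
\node at (10.8,.55) {$n-1$};
\end{tikzpicture}
\end{center}

The function $\xi$ is defined by a limit, and we have no closed form for it. We do not know whether $\lambda^{-1}\log\xi(\lambda)$ converges, so we do not identify a constant in the threshold $n\log n$.

\subsection{Outline}
The proofs of full step in \cite{dds,harris} use only the superdiagonal entries of $V$ and $W$. Below $n^2$ the two superdiagonals have common zeros, and we must understand how higher entries carry a commutator across them.\footnote{Section 2 of the arXiv text of \cite{dds} states that a common zero in position $d$ forces $s\le\max\{d-1,n-1-d\}$. This is too strong: for $n=4$ and $d=2$, the elementary matrices with entries at $(1,2)$ and $(2,4)$ do not commute. The theorems of \cite{dds} need only the correct conclusion $s<n-1$.} We do this with products of $V-I$ and $W-I$ in place of commutators. Section \ref{sec:prelim} shows that $O(\log n)$ extra rows turn any longest nonzero product into a nontrivial commutator. Section \ref{sec:dist} shows that a product can nearly always be continued past a common zero. Section \ref{sec:xi} defines $\xi$, and Sections \ref{sec:small}--\ref{sec:large} prove the theorems. The hardest point is Lemma \ref{lem:cross}: if some product crosses a stretch of the matrix, then one of nearly maximal degree does too.

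\section{Preliminaries}\label{sec:prelim}

Put $X=V-I$ and $Y=W-I$. A \emph{monomial} of degree $k\ge0$ is a product of $k$ factors, each equal to $X$ or $Y$. The letters $A_i^{\pm1}$ lie at \emph{site} $i$. Write $u_i=(v_i,w_i)=(X_{i,i+1},Y_{i,i+1})$, and call site $i$ \emph{dead} if $u_i=0$ and \emph{live} otherwise. The standard row vectors are denoted $e_i$. This section is deterministic.

Restricting upper triangular matrices to the rows and columns in an interval $[a,b]$, called a \emph{window} of length $b-a$, is a ring homomorphism. The restrictions of $V,W$ depend only on the subwords at sites $a,\dots,b-1$. Let $s[a,b]$ be the step of the group they generate; it can only grow when the window is enlarged. The \emph{depth} $D[a,b]$ is the largest degree of a monomial that is nonzero in the window, and the \emph{defect} is $\delta[a,b]=b-a-D[a,b]$.

\begin{lemma}\label{lem:magnus}
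We have $s[a,b]\le D[a,b]$. If $k\ge\max\{1,D[a,b]\}$, then $s[a,b]=k$ if and only if $Q(X,Y)\ne0$ in the window for some homogeneous Lie polynomial $Q$ of degree $k$.
\end{lemma}

\begin{proof}
By the Magnus expansion \cite[Chapter 5]{mks}, an iterated commutator with $j$ entries from $\{V,W\}$ equals $I+Q(X,Y)$ plus a combination of monomials of degree greater than $j$, where $Q$ is the corresponding bracket. The commutators with $j\ge k$ generate $G_{k-1}$, and the brackets span the Lie polynomials.
\end{proof}

\begin{defn}
A window $[a,b]$ with $a<b$ is \textbf{tight} if $D[a+1,b]$ and $D[a,b-1]$ are both less than $D[a,b]$.
\end{defn}

In a tight window, monomials of degree $D[a,b]$ vanish outside the entry $(a,b)$. If site $i$ is live, then $[i,i+1]$ is tight.

\begin{lemma}\label{lem:tight}
\begin{enumerate}
\item[(a)] For $a\le b<c$ we have $D[a,c]\le D[a,b]+1+D[b+1,c]$. Thus adding one index to a window raises its depth by $0$ or $1$, and $\delta$ is monotone under inclusion.
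\item[(b)] If $[a,b]$ and $[b,c]$ are tight, then so is $[a,c]$, and $D[a,c]=D[a,b]+D[b,c]$.
\item[(c)] If $D[a,c]\ge k+j$ with $k\ge1$ and $j\ge0$, then at least $j+1$ indices are left ends of tight subwindows of $[a,c]$ with depth in $[k,k+j]$.
\item[(d)] If $t$ pairwise nonadjacent sites among $a,\dots,c-1$ are dead, then $\delta[a,c]\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by multiplying block triangular matrices.

For (b), let the depths be $k,k'$, and take monomials $M,M'$ of these degrees with $M_{ab}M'_{bc}\ne0$. Tightness gives $(MM')_{ac}=M_{ab}M'_{bc}$, so $D[a,c]\ge k+k'$. By (a),
\[
D[a+1,c]\le D[a+1,b]+1+D[b+1,c]=k+k'-1,
\]
and the same bound holds for $D[a,c-1]$.

For (c), given $k'\in[k,k+j]$, take the largest $a'$ with $D[a',c]=k'$, and then the least $b'$ with $D[a',b']=k'$. The window $[a',b']$ is tight, and $a'$ determines $k'$.

For (d), a nonzero monomial of degree $k$ gives a path $i_0<\dots<i_k$ of nonzero entries of $X$ or $Y$. A jump of length $r$ passes at most $r-1$ of the $t$ sites: none if $r=1$, and at most $\lceil r/2\rceil$ otherwise. So each jump passes some other site, and $k\le c-a-t$.
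\end{proof}

The next lemma converts depth into step.

\begin{lemma}\label{lem:marker}
For $H\ge2$ there is an integer $m=m(H)\in O(\log H)$ with the following property. Suppose $b-c\le H$ and $D[c,b]=k>D[c+1,b]$. Then there is a nonzero multilinear form $F$, determined by the window $[c,b]$, such that
\[
F(u_{c-2m},\dots,u_{c-1})\ne0\quad\Longrightarrow\quad s[c-2m,b]=k+2m.
\]
If the $2m$ arguments are independent, and each lies on any given line with probability at most $\rho$, then $F$ is nonzero at them with probability at least $(1-\rho)^{2m}$.
\end{lemma}

\begin{proof}
By Witt's formula \cite{reut}, the Lie polynomials of degree $m$ in $x,y$ form a space of dimension asymptotic to $2^m/m$. So we can choose $m\ge2$ in $O(\log H)$ such that those of some fixed degree in $x$ form a space $\mathcal L$ of dimension greater than $(H+m+1)^2$.

Put $a=c-2m$. If $M',M''$ are monomials of degrees $2m,k$, then in $[a,b]$ we have $e_aM'M''=M'_{ac}\,e_cM''$, because the rows of $M''$ below row $c$ vanish. Here $M'_{ac}$ is a product of superdiagonal entries. Hence, for a Lie polynomial $Q$ of degree $k+2m$, each entry in row $a$ of $Q(X,Y)$ is a multilinear form in $u_a,\dots,u_{c-1}$ whose coefficients depend only on $Q$ and the window $[c,b]$. Also $D[a,b]\le k+2m$. By Lemma \ref{lem:magnus}, it is enough to find one $Q$ and one extension of the matrices from $[c,b]$ to $[a,b]$ for which this row is nonzero.

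Each new row will have a single nonzero entry in the pair $X,Y$, namely a $1$ on a superdiagonal. Thus the new sites spell a word in $x,y$. First extend to $[c-m,b]$ by the word $y^m$. By dimension, some nonzero $P\in\mathcal L$ vanishes on this window. The lexicographically least word $z$ occurring in $P$, with $x<y$, is a Lyndon word \cite[Chapter 5]{reut}, so it starts with $x$. Extend to $[a,b]$ so that the new sites spell $zy^m$.

For $0\le i<m$, row $a+i$ of $P(X,Y)$ is $e_{a+i+m}$ times the coefficient in $P$ of the factor of $zy^m$ with length $m$ and offset $i$. For $i\ge1$ this factor has fewer $x$'s than $z$, so the coefficient is zero. The rows from $a+m$ on vanish by the choice of $P$. Therefore the only nonzero entry of $P(X,Y)$ is $(a,a+m)$. Bracketing a matrix supported in the first row with $X$ or $Y$ just multiplies it on the right. So we obtain $Q$ by bracketing $P$ with $y$ a total of $m$ times, and then with the $k$ letters of a monomial $M''$ with $e_cM''\ne0$.

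For the last assertion, substitute the arguments one at a time. At each stage, the values that make the remaining form identically zero lie on a line.
\end{proof}

We now describe how to continue a product past dead sites.

\begin{defn}
Let $\tau_j$ be the least $t\ge1$ such that, in the window $[j,j+t]$, every row vector $r$ with $rX=rY=0$ is a multiple of $e_{j+t}$. Let $\tau_j^*$ be the least $t\ge1$ such that, in $[j-t,j]$, every column vector $z$ with $Xz=Yz=0$ is a multiple of $e_{j-t}^{\top}$. These may be infinite. The \textbf{forward walk} and \textbf{backward walk} iterate $j\mapsto j+\tau_j$ and $j\mapsto j-\tau_j^*$.
\end{defn}

Note that $\tau_j=1$ exactly when site $j$ is live. Say that a row vector \emph{begins at $j$} if it equals $r'+r''$, where the first nonzero coordinate of $r''$ is at $j$, and $r'M$ is supported on indices less than $j$ for every monomial $M$.

\begin{lemma}\label{lem:walk}
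\begin{enumerate}
\item[(a)] If $r$ begins at $j$ and $\tau_j<\infty$, then $rM$ begins at $j+\tau_j$ for some monomial $M$ of positive degree. If a column vector $z$ has its last nonzero coordinate at $j$ and $\tau_j^*<\infty$, then some $Mz$ has its last nonzero coordinate at $j-\tau_j^*$.
\item[(b)] If $\tau_j\le T$ for $a\le j\le c-T$, then $\delta[a,c]\le T+\sum_{j=a}^{c-T}(\tau_j-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M$ of maximal degree with $r''M\ne0$ in $[j,j+\tau_j]$. In that window $r''M$ is killed by $X$ and $Y$, so it is a multiple of $e_{j+\tau_j}$. In particular $M\ne I$. Columns are handled in the same way. For (b), apply (a) repeatedly, starting with $e_a$, until the forward walk exceeds $c-T$.
\end{proof}

Finally, given an integer $L$, call the windows $[iL,(i+2)L]$ \emph{standard}. A standard window is \emph{blocked} if its defect exceeds $L/10$, and an interval is \emph{open} if it contains no blocked window.

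\begin{lemma}\label{lem:glue}
If $[a,c]$ is open, then it contains indices $b_0<\dots<b_t$, with $t\le(c-a)/L$, such that each $[b_{i-1},b_i]$ is tight of length at most $2L$ and
\[
\delta[a,c]\le4L+\sum_{i=1}^t\delta[b_{i-1},b_i].
\]
\end{lemma}

\begin{proof}
We may assume $c-a>4L$. Put $J_i=[iL,(i+1)L)$, and suppose $[iL,(i+2)L]$ is not blocked. For each $x\in J_i$, at most $L/10$ indices $y\in J_{i+1}$ have $D[x,y-1]=D[x,y]$. Likewise, for each $y$, at most $L/10$ indices $x$ have $D[x+1,y]=D[x,y]$. Let $R\subset J_i$ have at least $L/2$ elements, and let $U$ consist of the $y\in J_{i+1}$ such that no $[x,y]$ with $x\in R$ is tight. Then $|R||U|\le(|R|+|U|)L/10$, which gives $|U|\le L/8$.

By induction there is a chain of tight windows with one endpoint in each $J_i$ for which $[iL,(i+1)L]\subset[a,c]$. It covers all but $4L$ of the length of $[a,c]$. Now apply Lemma \ref{lem:tight}(b).
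\end{proof}

\section{Distribution of the entries}\label{sec:dist}

Put $N=n-1$, $\lambda=\ell/N$ and $\mu=n^2/(2\pi\ell)$. The letter $C$ denotes absolute constants.

We will often work in the \emph{Poisson model}, whose probabilities and expectations are written $\PP$ and $\EE$. In this model every site $i\in\Z$ independently receives letters $A_i^{\pm1}$, with fair signs, at the times of a Poisson process of rate $\lambda$ on $[0,2)$. The letters in $[0,1)$, taken in order, form $V$, and the others form $W$. Empty sites cut these infinite matrices into finite blocks. In the window $[1,n]$ we see the original model with two independent Poisson$(\ell)$ word lengths. Reflection in the antidiagonal reverses the order of the sites and of the letters, so $\tau_j^*$ has the same law as $\tau_j$.

\begin{lemma}\label{lem:transfer}
Every event $\mathcal A$ concerning the two words in $U_n(\Z)$ has $\Prob(\mathcal A)\le C\ell\,\PP(\mathcal A)$. If $\mathcal A$ depends only on the subwords at a given set of at most $N/2$ sites, then $\Prob(\mathcal A)\le C\,\PP(\mathcal A)$.
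\end{lemma}

\begin{proof}
We obtain $\Prob$ by conditioning both lengths to be $\ell$, and each condition has probability of order $\ell^{-1/2}$. Given the letters at $N/2$ or fewer sites, each still has probability $O(\ell^{-1/2})$, because the number of remaining letters is Poisson with mean at least $\ell/2$.
\end{proof}

Let $q=\PP(u_0=0)$. By Fourier inversion,
\[
\sqrt q=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\lambda(1-\cos t)}\,dt=\max_x\PP(v_0=x).
\]
So $q$ decreases with $\lambda$, with $1-q\sim2\lambda$ as $\lambda\to0$ and $q\sim1/(2\pi\lambda)$ as $\lambda\to\infty$. In the Poisson model Lemma \ref{lem:marker} applies with $\rho=\sqrt q$. The cases $r=1,2$ of the next estimate are in \cite[Section 3]{dds}.

\begin{lemma}\label{lem:dead}
Suppose $\lambda\to\infty$ and fix $r$. In the original model, $r$ given sites are all dead with probability $\sim(2\pi\lambda)^{-r}$. Consequently $Z/\mu\to1$ in probability if $\mu\to\infty$, and $Z$ converges in distribution to Poisson$(\mu_0)$ if $\mu\to\mu_0<\infty$.
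\end{lemma}

\begin{proof}
The $r$ entries $v_i$ all vanish with probability
\[
(2\pi)^{-r}\int_{[-\pi,\pi]^r}\Big(1-\frac1N\sum_{i=1}^r(1-\cos t_i)\Big)^\ell dt.
\]
For $N\ge2r$ the integrand lies between $0$ and $e^{-2\lambda|t|^2/\pi^2}$. After rescaling $t$ by $\sqrt\lambda$, dominated convergence shows that this probability is $\sim(2\pi\lambda)^{-r/2}$. So the $r$th factorial moment of $Z$ is $\sim\mu^r$, which gives both conclusions.
\end{proof}

Let $\mathcal C(i,t)$ be the event that one of the words has a subsequence of letters at sites $i,i+1,\dots,i+t-1$, in that order. It occurs whenever $X$ or $Y$ has a nonzero entry $(a,b)$ with $[i,i+t]\subset[a,b]$. Counting subsequences gives
\begin{equation}\label{eq:chain}
\PP(\mathcal C(i,t))\le2\lambda^t/t!\le2e^{-t}\qquad(t\ge8\lambda).
\end{equation}

For a row vector $r$ and $t\in[0,1)$, let $f_j^r(t)$ be the $j$th coordinate of $r$ after multiplication by the letters of $V$ up to time $t$. For $t\in[1,2)$ define it in the same way with $W$, starting again from $r$. This function depends only on the coordinates of $r$ up to $j$ and on the sites below $j$. On each half of $[0,2)$ it jumps only at letters of site $j-1$. If $\epsilon_t$ is the sign of the letter at time $t$, then
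\begin{equation}\label{eq:sum}
(rX)_{j+1}=\sum_{t<1}\epsilon_tf_j^r(t),\qquad(rY)_{j+1}=\sum_{t\ge1}\epsilon_tf_j^r(t),
\end{equation}
where $t$ runs over the times of the letters at site $j$.

The next lemma rests on a spectral gap modulo $5$ that is uniform in the dimension. Gaps of this kind go back to Stong \cite{stong}; see also \cite{ps}. We include a proof by the method of angles between fixed subspaces, as in \cite{ej,kassabov}. Put $\gamma=(1-\cos\frac{2\pi}5)(1-\frac2{\sqrt5})$.

\begin{lemma}\label{lem:fixed}
In the Poisson model, the probability that $V$ and $W$ fix a common nonzero rational row vector supported in $[0,j]$ is at most $20(j+1)e^{-\gamma\lambda}$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\gamma\lambda/\log5\rfloor$ and $\Omega=\{(r_0,\dots,r_k)\in\F_5^{k+1}:r_0=1\}$. Scale a fixed vector to be primitive in the integer lattice, reduce it modulo $5$, and normalize its first nonzero coordinate. Up to one of $j+1$ translations, we get a fixed point in $\Omega$.

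The matrices $A_0,\dots,A_{k-1}$ generate a transitive action on $\Omega$, and so act unitarily on functions on $\Omega$. The transition matrix of $r\mapsto rV$ is $e^{-\lambda\Delta}$, where $\Delta=\sum_i(I-\frac12(A_i+A_i^{-1}))$. Let $Q_i$ project onto the orthogonal complement of the $A_i$-invariant functions, and put $R=\sum_iQ_i$. Then $\Delta\ge(1-\cos\frac{2\pi}5)R$, and $Q_i$ commutes with $Q_{i'}$ when $|i-i'|\ge2$. We claim that
\[
Q_iQ_{i+1}+Q_{i+1}Q_i\ge-5^{-1/2}(Q_i+Q_{i+1}).
\]
Fix all coordinates except $r_{i+1},r_{i+2}$, and consider the invariant space of functions $g(r_{i+1})\chi(r_{i+2})$, for a character $\chi$. If $r_i=0$ or $\chi=1$, one of the two projections vanishes there. Otherwise their kernels are the lines where $g$ is constant and where $g$ is supported at $0$. The cosine between these lines is $5^{-1/2}$, so $Q_i+Q_{i+1}\ge1-5^{-1/2}$. Hence $(Q_i+Q_{i+1})^2\ge(1-5^{-1/2})(Q_i+Q_{i+1})$, which is the claim.

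Summing gives $R^2\ge(1-2/\sqrt5)R$. Thus $\Delta\ge\gamma$ on functions of mean zero, and $\PP(rV=r)\le5^{-k}+e^{-\gamma\lambda}\le2\cdot5^{-k}$. The expected number of common fixed points in $\Omega$ is at most $4\cdot5^{-k}\le20e^{-\gamma\lambda}$.
\end{proof}

\begin{fact}[Erd\H os \cite{erdos}]\label{fact:lo}
A sum of $t$ nonzero real numbers with independent fair signs takes any given value with probability at most $Ct^{-1/2}$.
\end{fact}

\begin{lemma}\label{lem:tau}
For large $\lambda$ the following hold in the Poisson model.
\begin{enumerate}
\item[(a)] $\PP(\tau_0>j)\le q\,(0.9)^{j-1}+Cje^{-\gamma\lambda}$ for all $j\ge1$.
\item[(b)] $\PP(\tau_0>2)\le C\lambda^{-3/2}$.
\item[(c)] The probability that site $0$ is dead and $[-1,2]$ is not tight of depth $2$ is at most $C\lambda^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S_j\ni e_j$ be the space of row vectors killed by $X,Y$ in $[0,j]$. Thus $\tau_0$ is the least $j\ge1$ with $\dim S_j=1$. Define $\psi_j\colon S_j\to\Q^2$ by $\psi_j(r)=((rX)_{j+1},(rY)_{j+1})$. Then $S_{j+1}=\ker\psi_j\oplus\Q e_{j+1}$ and $\psi_j(e_j)=u_j$. So the dimension changes by $1-\operatorname{rank}\psi_j$, and it can rise only at a dead site.

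If $1\le j<\tau_0$, choose $r\in S_j\setminus\Q e_j$ using only the sites below $j$. By \eqref{eq:sum},
\[
\det\big(\psi_j(e_j),\psi_j(r)\big)=\sum_{t<1\le t'}\epsilon_t\epsilon_{t'}\big(f_j^r(t')-f_j^r(t)\big).
\]
Call $j$ \emph{exceptional} if this bilinear form in the signs is identically zero. If it is not, then $\psi_j$ has rank $2$ for at least a quarter of the choices of signs. If $j$ is exceptional, then either one word has no letter at site $j$, or $f_j^r$ takes a single value $\alpha$ at all those letters. In the second case $r-\alpha e_j$, extended by zero, is fixed by the infinite matrices $V,W$. By Lemma \ref{lem:fixed}, some index below $j$ is exceptional with probability at most $Cje^{-\gamma\lambda}$.

Let $\Psi_j=2^{\dim S_j}$ if $\tau_0>j$ and no index below $j$ is exceptional, and let $\Psi_j=0$ otherwise. Then $\EE\Psi_1=4q$ and $\EE\Psi_{j+1}\le(\frac78+q)\EE\Psi_j\le0.9\,\EE\Psi_j$. Nonzero values of $\Psi_j$ are at least $4$, so (a) follows.

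For (b) and (c), cut each of the two subwords at sites $0,1$ into consecutive triples. Except with probability exponentially small in $\lambda$, each has at least $\lambda/20$ triples with sites $(1,0,1)$. Assume this. If $r$ has its first nonzero coordinate at $0$, then $f_1^r$ takes different values at the two ends of such a triple. So both sums in \eqref{eq:sum}, with $j=1$, have at least $\lambda/20$ nonzero terms.

(b) If $\tau_0>2$, then site $0$ is dead and $\ker\psi_1\ne0$. So either $v_1=0$, or $v_1\ne0$ and $r=v_1e_0-X_{0,2}e_1$ satisfies $(rY)_2=0$. This $r$ depends only on $V$. Fact \ref{fact:lo}, applied to the signs of $W$ at site $1$, gives the bound $q(\sqrt q+C\lambda^{-1/2})$.

(c) Sites $-1$ and $0$ are both dead with probability $q^2$. If site $-1$ is live, let $r$ be one of $e_{-1}X,e_{-1}Y$ with $r_0\ne0$. The coordinates $r_0,r_1$ do not depend on site $1$, so $(rX)_2=(rY)_2=0$ with conditional probability at most $C/\lambda$. Otherwise $D[-1,2]\ge2$, while $D[-1,1]$ and $D[0,2]$ are at most $1$ when site $0$ is dead.
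\end{proof}

\section{The correlation length}\label{sec:xi}

We define $\xi$ as one defines a correlation length in percolation, and bound it by the supermultiplicative and submultiplicative arguments used there (see \cite[Chapter 6]{grimmett}). For $k\ge1$ let
\[
a_k=\PP(\text{some window $[0,b]$ is tight of depth at least $k$}).
\]
Whether the least such $b$ has a given value depends only on the sites below that value. So Lemma \ref{lem:tight}(b) gives $a_{k+k'}\ge a_ka_{k'}$. By Fekete's lemma we may define $\xi=\xi(\lambda)$ by
\begin{equation}\label{eq:xi}
e^{-1/\xi}=\lim_{k\to\infty}a_k^{1/k},\qquad\text{and then}\qquad a_k\le e^{-k/\xi}\ \text{ for all }k.
\end{equation}

\begin{lemma}\label{lem:xi}
The function $\xi$ satisfies the estimates in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
A run of live sites gives a tight window, and a tight window has no empty site. Hence
\[
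1-q\le e^{-1/\xi}\le1-e^{-2\lambda}.
\]
This gives $0<\xi\le e^{2\lambda}$ for all $\lambda$, and the behavior as $\lambda\to0$. For large $\lambda$ put $j=\lceil\lambda\rceil$. By Lemma \ref{lem:tau}(a), $\PP(\tau_0>j)\le e^{-c\lambda}$ for an absolute $c>0$. Each step of the forward walk is determined by the sites it passes, so the steps are independent. If the first $k$ steps from $0$ are at most $j$, then $D[0,kj]\ge k$. By Lemma \ref{lem:tight}(c), $(1-e^{-c\lambda})^k\le kj\,a_k$. Letting $k\to\infty$ gives $\xi\ge e^{c\lambda}-1$.
\end{proof}

\begin{lemma}\label{lem:pk}
Let $B\ge8\lambda$ be an integer, and let $p_k$ be the $\PP$-probability that some monomial of degree $k$ has a nonzero row with index in $[0,B)$. Then $(1+4e^{-B})p_k\ge e^{-k/\xi}$.
\end{lemma}

\begin{proof}
On the event defining $p_k$, let $b$ be the first column in which such a row has a nonzero entry. The value of $b$ is determined by the sites below $b$. Suppose $e_aM\ne0$, where $0\le a<B$ and $M$ has degree $k+k'$.

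If $a<b$, expand $e_aM$ according to the first factor that takes the index to $b$ or beyond. We find $M=M'M_1M''$, with $M_1\in\{X,Y\}$, and $a'<b\le b'$ such that
\[
M'_{aa'}\,(M_1)_{a'b'}\,e_{b'}M''\ne0.
\]
By the choice of $b$, the degree of $M'$ is less than $k$, so that of $M''$ is at least $k'$. Thus, for some $h\ge0$, a monomial of degree $k'$ has a nonzero row in $[b+hB,b+(h+1)B)$, and $\mathcal C(b,hB)$ occurs if $h\ge1$. When $a\ge b$ the same holds with $h=0$.

Given $b$, these two events depend on disjoint sets of unexamined sites. By \eqref{eq:chain},
\[
p_{k+k'}\le p_kp_{k'}\Big(1+\sum_{h\ge1}2e^{-hB}\Big)\le(1+4e^{-B})p_kp_{k'}.
\]
Hence $a_{jk}\le p_{jk}\le((1+4e^{-B})p_k)^j$. Take $j$th roots and let $j\to\infty$.
\end{proof}

For the rest of the paper put
\[
T=\lceil\log^2n\rceil,\qquad B=T^4,\qquad L=\lceil e^{\sqrt{\log n}}\rceil.
\]
Call the pair $X,Y$ \emph{banded} if none of the events $\mathcal C(i,B)$ with $0\le i\le n$ occurs. If $\lambda\in O(\log n)$, this has probability $1-n^{-\omega(1)}$ in both models. Whenever we divide into cases by the growth of $\ell$, we are passing to subsequences.

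\section{Small step}\label{sec:small}

Suppose that each of $k$ consecutive sites carries exactly one letter in total. These sites \emph{spell} a word $z\in\{x,y\}^k$, with $x$ for a letter of $V$ and $y$ for a letter of $W$. For a Lie polynomial $Q$ of degree $k$, the corner entry of $Q(X,Y)$ in their window is, up to sign, the coefficient of $z$ in $Q$. So by Lemma \ref{lem:magnus} the window has step $k$ exactly when $z$ occurs in a Lie polynomial. The word $xy^{k-1}$ does. Looking for it in disjoint windows gives
\begin{equation}\label{eq:pattern}
\Prob(s<k)\le C\ell\exp\big(-\lfloor N/k\rfloor(\lambda e^{-2\lambda})^k\big).
\end{equation}

\subsection{Theorem \ref{thm:small}: when $\ell\sim cn^{1-1/k}$}

\begin{fact}[Duchamp--Thibon \cite{dt}; see also {\cite[Theorem 3.2]{michos}}]
A word of length at least $2$ occurs in some Lie polynomial over $\Z$ if and only if it is neither a power of one letter nor a palindrome of even length.
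\end{fact}

There are $\nu_k$ such words in $\{x,y\}^k$. Let $K$ count the intervals of $k$ sites that spell one of them. Empty sites make $V,W$ block diagonal, so $s$ is the largest step of a maximal run of nonempty sites. The expected number of sets of $k+1$ letters lying within $k+1$ consecutive sites is $O(n\lambda^{k+1})$, which tends to $0$. So a.a.s.\ no run has more than $k$ letters. In that case $s\le k$, with equality exactly when $K>0$.

For fixed $t$, the probability that $t$ given sites each carry exactly one letter, from prescribed words, is $\sim\lambda^t$. Disjoint intervals therefore contribute $(\nu_kc^k)^r+o(1)$ to the $r$th factorial moment of $K$. A family of distinct intervals with an overlap, forming $h$ clusters, covers at least $hk+1$ sites. Such families contribute $O(n^h\lambda^{hk+1})=O(\lambda)$. Hence $K$ converges in distribution to Poisson$(\nu_kc^k)$. Finally, \eqref{eq:pattern} shows that a.a.s.\ $s\ge k-1$. \qed

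\subsection{Part 1 of Theorem \ref{thm:main}: when $\xi\le n^{3/4}$}
Here $\lambda\in O(\log n)$ by Lemma \ref{lem:xi}. Put $\kappa=\xi\log(n/\xi)$.

For the upper bound let $k=\lceil(1+\eps/2)\kappa\rceil$ and $j=\lfloor\xi\rfloor$. Suppose the pair is banded and $D[1,n]\ge k+j$. By Lemma \ref{lem:tight}(c), at least $j+1$ indices are left ends of tight windows with depth at least $k$ and length at most $(k+j)B\le N/2$. By Lemma \ref{lem:transfer}, \eqref{eq:xi} and Markov's inequality, this has probability at most
\[
\frac{Cn}{j+1}e^{-k/\xi}\le C(n/\xi)^{-\eps/2}\to0.
\]
So a.a.s.\ $s\le k+j-1\le(1+\eps)\kappa$.

For the lower bound let $k=\lfloor(1-\eps)\kappa\rfloor$; we may assume $k\ge1$. If $\lambda\to0$, then $\log(n/\xi)\sim\log n$ because $\lambda\ge1/N$. Hence
\[
(\lambda e^{-2\lambda})^k=e^{-(1+o(1))k/\xi}\ge n^{-1+\eps/2},
\]
and \eqref{eq:pattern} gives $s\ge k$ a.a.s.

Now suppose $\lambda$ is bounded away from $0$, so that $\xi$ is too. Put $H=(k+1)B$. Lemma \ref{lem:pk} and bandedness give $\PP(D[0,H]\ge k)\ge\frac12(n/\xi)^{\eps-1}$. Reveal the sites from $H-1$ downward until we reach the largest $c$ with $D[c,H]=k$. Apply Lemma \ref{lem:marker} to the next $2m$ sites, where $m=m(H)\in O(\lambda+\log\log n)$. It succeeds with conditional probability at least
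\[
(1-\sqrt q)^{2m}\ge\exp\big(-O(\sqrt\lambda+\log\log n)\big)=n^{-o(1)}.
\]
So a window of length $H+2m=\xi n^{o(1)}$ has step at least $k$ with probability at least $(n/\xi)^{\eps-1}n^{-o(1)}$. Using disjoint windows, we get $\PP(s[1,n]<k)\le\exp(-n^{\eps/5})$. Lemma \ref{lem:transfer} completes the proof. \qed

\section{Nearly full step}\label{sec:full}

\subsection{Part 1 of Theorem \ref{thm:full}: when $\ell\in\omega(n^{3/2})$}
Here $n/\lambda^2\to0$. Let $m=m(n)$. By Lemmas \ref{lem:transfer} and \ref{lem:tau}(c) and a union bound, the following hold a.a.s.:
\begin{itemize}
\item the sites $1,\dots,2m+1$ and $N$ are live;
\item any two dead sites are at distance at least $3$;
\item for each dead site $j$, the window $[j-1,j+2]$ is tight of depth $2$.
\end{itemize}
Then $[2m+1,n]$ is a concatenation of $Z$ tight windows of defect $1$ and of single live sites. By Lemma \ref{lem:tight}(b) it is tight of depth $N-2m-Z$.

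A.a.s.\ both words have at least $\lambda/2$ letters at each of the sites $1,\dots,2m$. Condition on everything except the signs of those letters. This determines the window $[2m+1,n]$, and it leaves $u_1,\dots,u_{2m}$ independent. By Fact \ref{fact:lo}, whenever that window is tight, Lemma \ref{lem:marker} applies with $\rho=C\lambda^{-1/2}$. Since $m\rho\to0$, a.a.s.\ $s=D[2m+1,n]+2m=N-Z$. \qed

\subsection{Part 2 of Theorem \ref{thm:full}: when $\ell\sim cn^2$}
In this case $\mu\to1/(2\pi c)$, so the result follows from Part 1 and Lemma \ref{lem:dead}. \qed

\section{Large step}\label{sec:large}

It remains to prove Theorem \ref{thm:main} when $\xi\ge n^{3/4}$, which forces $\lambda\ge\frac38\log n$. If $\lambda\ge n^{2/3}$, then only Part 3 is at issue, and it follows from Theorem \ref{thm:full} and Lemma \ref{lem:dead}. So throughout this section we assume
\[
\xi\ge n^{3/4},\qquad\tfrac38\log n\le\lambda\le n^{2/3}.
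\]

\begin{lemma}\label{lem:close}
A.a.s.\ $D[1,n]-n^{o(1)}\le s\le D[1,n]$.
\end{lemma}

\begin{proof}
Work in the Poisson model and reveal the sites from $N$ downward. Let $m=m(n)$, and let $c_k$ be the largest $c$ with $D[c,n]=k$. If $c_k>2m$, \emph{trial $k$} applies Lemma \ref{lem:marker} to $[c_k,n]$. It succeeds with conditional probability at least $p=(1-\sqrt q)^{2m}=n^{-o(1)}$, and then $s[1,n]\ge k$. Since $c_{k+2m}\le c_k-2m$, trial $k$ is over before trial $k+2m$ starts.

Put $t=\lceil T/p\rceil$. The probability that, for some $k$, the trials $k,k+2m,\dots,k+2m(t-1)$ all take place and fail is at most $ne^{-T}$. They all take place for $k=D[1,n]-2mt$, if this is positive. So $s[1,n]\ge D[1,n]-2mt$ outside an event of probability $ne^{-T}$. Apply Lemma \ref{lem:transfer}.
\end{proof}

Call an index $j$ \emph{bad} if $\tau_j>T$ or $\tau_j^*>T$. This depends only on the sites in $[j-T,j+T)$. Put $\sigma_j=\tau_j-1$ if $\tau_j\le T$ and $\sigma_j=0$ otherwise, and define $\sigma_j^*$ in the same way. Lemma \ref{lem:tau}(a) gives
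\begin{equation}\label{eq:bad}
\PP(j\text{ is bad})\le n^{-\omega(1)}+CTe^{-\gamma\lambda}\le n^{-\gamma/3}.
\end{equation}
Summing the smaller of the bounds (a) and (b) of that lemma over the tail of $\tau_j$ gives
\begin{equation}\label{eq:sigma}
\EE\max\{\sigma_j-1,0\}\le C\lambda^{-3/2}\log\lambda+CT^2e^{-\gamma\lambda}\in o(1/\lambda).
\end{equation}
In particular $\EE\sigma_j\in O(1/\lambda)$.

\subsection{Crossing a window}
In this subsection we also assume $\lambda\in O(\log n)$.

\begin{lemma}\label{lem:cross}
There is $\eta=\eta(n)\to0$ such that the following holds with $\PP$-probability $1-O(n^{-5})$. If $[a,c]\subset[1,n]$ has length at most $2L$ and $M_{ac}\ne0$ for some monomial $M$, then $\delta[a,c]\le\eta L$.
\end{lemma}

\begin{proof}
Given $a$, let $d(j)$ be the largest degree of a monomial with nonzero $(a,j)$ entry, or $-\infty$ if there is none. Call $j$ \emph{regular} if $e_aM$ begins at $j$ for some monomial $M$ of degree $d(j)$. Put $h=\lceil21/\gamma\rceil$ and $\zeta=1/\log\log n$. We first show that, with probability $1-O(n^{-5})$, the pair is banded and the following hold within $[1,n]$.
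\begin{enumerate}
\item[(i)] In every interval of length at most $2L$, the bad indices can be covered by $h$ intervals of length $4T$.
\item[(ii)] The sums of $\sigma_j$ and of $\sigma_j^*$ over any $B$ consecutive indices are at most $\zeta B$.
\item[(iii)] For all $a\le x$, if $d(j)\ge0$ for some $j\ge x+B$, then $[x,x+B)$ contains a regular index.
\end{enumerate}

If (i) fails, some such interval has $h$ bad indices at mutual distance at least $2T$. By \eqref{eq:bad} and independence this has probability at most $n(2L+1)^hn^{-h\gamma/3}\le n^{-5}$. For (ii), split the sum into residue classes modulo $T$. Each class has $T^3$ independent terms in $[0,T]$ with mean at most $\zeta/2$. By Hoeffding's inequality its sum exceeds $\zeta T^3$ with probability at most $e^{-\zeta^2T/2}=n^{-\omega(1)}$.

For (iii), fix $j>a$ and reveal the sites below $j$. We use the following observation: if $r$ is supported on indices up to $j$ and $f_j^r\equiv0$, then $rX$ and $rY$ are also supported there. So if $f_j^{e_aM}\equiv0$ for every monomial $M$, then $d=-\infty$ beyond $j$, and we declare a success at $j$.

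Otherwise choose $r=e_aM$ with $f_j^r\not\equiv0$ and with $k=\deg M$ as large as possible. We declare a success if $(rX)_{j+1}$ or $(rY)_{j+1}$ is nonzero, say the former. In that case $d(j+1)=k+1$, by \eqref{eq:sum} and the maximality of $k$. Let $r'$ be the part of $rX$ on indices up to $j$. For every monomial $M'$ we have $f_j^{r'M'}=f_j^{rXM'}\equiv0$, so by the observation and induction $r'M'$ is supported on indices up to $j$. Thus $rX$ begins at $j+1$, and $j+1$ is regular.

Now condition only on the sites below $j-1$. With probability at least $\frac12$, the times of the letters at site $j-1$, together with $0,1,2$, are at mutual distance at least $\lambda^{-3}$. Then any $f_j^r\not\equiv0$ is nonzero on an interval of that length. Site $j$ has a letter there with probability at least $\frac12\lambda^{-2}$, and in that case a sum in \eqref{eq:sum} is nonzero with probability at least $\frac12$. So success has conditional probability at least $\frac18\lambda^{-2}$. Trying $j=x+1,x+3,\dots$ shows that (iii) fails for given $a,x$ with probability at most $(1-\frac18\lambda^{-2})^{B/2-1}=n^{-\omega(1)}$.

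The rest of the proof is deterministic. Fix $[a,c]$ as in the statement.

\smallskip
\emph{Claim.} Suppose $j\le c$, $d(j)\ge m\ge0$, $a\le x\le j-mB-2B$, and $[x,j-m]$ has no bad index. Then there is a regular $i\in[x,x+B)$ with
\[
d(j)\ge d(i)+\max\{0,(1-2\zeta)(j-i-mB-2B)\}.
\]

Take $i$ from (iii). Since $d(j)\ge m$, some monomial of degree $m$ has a nonzero $j$th column. By bandedness its last nonzero coordinate is at some $j'\in[j-mB,j-m]$. By (ii), a forward or backward walk in $[x,j-m]$ misses at most $T+\zeta B\le2\zeta B$ of any $B$ consecutive indices that it passes. Hence the forward walk from $i$ and the backward walk from $j'$ visit a common index $y\in[j-mB-B,j-mB)$. The forward walk takes $t\ge(1-2\zeta)(y-i-B)$ steps to get there. By Lemma \ref{lem:walk}(a), some $e_aM'$ with $\deg M'\ge d(i)+t$ begins at $y$, and the $j$th column of some monomial $M''$ has its last nonzero coordinate at $y$. Then $(M'M'')_{aj}=M'_{ay}M''_{yj}\ne0$, which proves the claim.

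\smallskip
Put $H=B^{2h+4}$. Start with $j=c$, and as long as $j\ge a+H$, replace $j$ by an index $i$ from the claim, chosen as follows. Note that $d(j)\ge H/B$ by bandedness.

If $[j-H,j]$ has no bad index, take $m=0$ and $x=j-H$. This gives $d(j)-d(i)\ge(1-3\zeta)(j-i)$.

Otherwise consider the $h+1$ intervals $[j-mB-2B,j-m]$ with $m=B^2,B^4,\dots,B^{2h+2}$. They are more than $4T$ apart, so by (i) one of them has no bad index. The claim, with $x$ its left end, gives $d(j)\ge d(i)$ and $0<j-i\le H$.

By (i), the second case occurs at most $h(H+4T+1)$ times. Adding up,
\[
D[a,c]\ge d(c)\ge(1-3\zeta)(c-a)-H-hH(H+4T+1).
\]
Since $H$ is bounded by a fixed power of $\log n$, the lemma holds with $\eta=7\zeta$.
\end{proof}

\begin{cor}\label{cor:open}
With $\PP$-probability $1-O(n^{-5})$ the following hold.
\begin{enumerate}
\item[(a)] If $M_{ac}\ne0$ for some monomial $M$, then $[a,c]\cap[1,n]$ is open.
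\item[(b)] Every open $[a,c]\subset[1,n]$ has $\delta[a,c]\le4L+\eta(c-a)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $[x,y]\subset[a,c]\cap[1,n]$ be standard. Expand $M_{ac}$ as a sum over paths, and group the paths by their first and last visits to $[x,y]$. If the pair is banded, some factor of $M$ has a nonzero entry $(a',c')$ with $x\le a'<x+B$ and $y-B<c'\le y$. Lemma \ref{lem:cross} then gives $\delta[x,y]\le2B+\eta L\le L/10$. Part (b) follows from Lemmas \ref{lem:glue} and \ref{lem:cross}, since some monomial has a nonzero corner entry in each tight window.
\end{proof}

Let $\Lambda$ be the greatest length of an open subinterval of $[1,n]$. By Corollary \ref{cor:open} and Lemmas \ref{lem:transfer} and \ref{lem:close}, in the original model we have a.a.s.
\begin{equation}\label{eq:Lambda}
(1-\eta)\Lambda-n^{o(1)}\le s\le\Lambda.
\end{equation}

\begin{lemma}\label{lem:void}
Uniformly over intervals $J\subset[1,n]$ of length $x$,
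\begin{align*}
\PP(J\text{ is open})&\ge e^{-(x+B)/\xi}-O(n^{-5}),\\
\PP(J\text{ is open})&\le(1+o(1))e^{-(1-o(1))x/\xi}+O(n^{-5})\qquad\text{if }x\ge\sqrt n.
\end{align*}
\end{lemma}

\begin{proof}
Let $J=[a,a+x]$. A nonzero entry of a monomial of degree $x+B$, in a row from $[a-B,a)$, spans $J$. So the first bound follows from Lemma \ref{lem:pk} and Corollary \ref{cor:open}(a).

For the second, put $\beta=(\eta+4L/\sqrt n)^{1/2}$ and $k=\lfloor(1-\beta)x\rfloor$. If $J$ is open and Corollary \ref{cor:open}(b) holds, then $J$ has depth at least $(1-\beta^2)x$. By Lemma \ref{lem:tight}(c), at least $(\beta-\beta^2)x$ indices are left ends of tight subwindows of depth at least $k$. They lie in $[a,a+x-k]$, which has at most $\beta x+2$ indices. By Markov's inequality this has probability at most $(1+o(1))a_k$, and \eqref{eq:xi} finishes the proof.
\end{proof}

By the first bound and Lemma \ref{lem:transfer}, a given standard window in $[1,n]$ is blocked with probability at most $n^{-3/4+o(1)}$ in either model.

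\begin{lemma}\label{lem:couple}
The two models can be coupled so that a.a.s.\ they have the same blocked windows in $[1,n]$.
\end{lemma}

\begin{proof}
Take two infinite sequences of independent uniform letters, and cut them either at $\ell$ or at independent Poisson$(\ell)$ lengths. Since $\ell=n^{1+o(1)}$, we may restrict to the event that these lengths lie in $J=[\ell-n^{2/3},\ell+n^{2/3}]$. Call a standard window \emph{touched} if a letter with position in $J$ lies at one of its sites. An untouched window is the same in both models.

In either model, condition on the lengths and on the subwords in a given standard window. These decide whether it is blocked, and they have at most $L^2$ letters except with probability $n^{-\omega(1)}$. Their positions form uniformly random subsets, and the letters after the cuts are independent of them. So the window is touched with conditional probability $O(L^2n^{-1/3})$. The expected number of windows that are touched, and blocked in one of the models, is therefore at most $n^{1-3/4-1/3+o(1)}\to0$.
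\end{proof}

\subsection{Part 1 of Theorem \ref{thm:main}: when $\xi\ge n^{3/4}$ and $\xi\in o(n)$}
Here and in Part 2, Lemma \ref{lem:xi} gives $\lambda\in O(\log n)$. By \eqref{eq:Lambda} and Lemma \ref{lem:couple}, it is enough to study $\Lambda$ in the Poisson model. Put $\kappa=\xi\log(n/\xi)$.

There are $\lfloor N/\kappa\rfloor$ disjoint intervals of length $\lfloor(1-\eps)\kappa\rfloor$. By Lemma \ref{lem:void} they are open independently, each with probability at least $\frac12(n/\xi)^{\eps-1}$. So a.a.s.\ one of them is open. On the other hand, every interval of length at least $(1+\eps)\kappa+2\xi$ contains one of $O(n/\xi)$ fixed intervals of length $\lceil(1+\eps)\kappa\rceil$. Each of these is open with probability at most $(n/\xi)^{-1-\eps+o(1)}$, so a.a.s.\ none is. Thus $\Lambda/\kappa\to1$ in probability. \qed

\subsection{Part 2 of Theorem \ref{thm:main}: when $n/\xi\to\theta$}
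Fix $g$, and divide $[1,n]$ into $g$ cells of nearly equal length. They are open independently, with probabilities tending to $e^{-\theta/g}$ by Lemma \ref{lem:void}. A.a.s.\ no blocked window contains a division point. In that case $\Lambda/n$ is within $2/g+o(1)$ of $R/g$, where $R$ is the longest run of open cells.

For a Poisson process of rate $\theta$, the $g$ equal cells of $[0,1]$ are empty independently with probability $e^{-\theta/g}$. Its longest piece is within $2/g$ of $R'/g$, where $R'$ is the longest run of empty cells. Since $R$ converges in distribution to $R'$, letting $g\to\infty$ proves the result. \qed

\subsection{Part 3 of Theorem \ref{thm:main}: when $\xi\in\omega(n)$}
Since $\lambda\le n^{2/3}$, we have $\mu\ge n^{1/3}/(2\pi)$. By Lemma \ref{lem:close} it is enough to prove that $\delta[1,n]/\mu\to1$ in probability.

By Lemma \ref{lem:dead}, $Z/\mu\to1$ in probability, and the expected number of adjacent pairs of dead sites is $o(\mu)$. So Lemma \ref{lem:tight}(d) gives $\delta[1,n]\ge(1-o(1))\mu$ a.a.s.

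For the upper bound, recall that $\sigma_j=0$ at live sites. By \eqref{eq:sigma}, Lemma \ref{lem:transfer} and Markov's inequality, a.a.s.
\[
\Sigma:=\sum_{j=1}^{n-T}\sigma_j\le Z+o(\mu).
\]
Let $K$ be the number of $j\in[1,n-T]$ with $\tau_j>T$. If $\lambda\ge(2/\gamma)\log n$, then a.a.s.\ $K=0$ by \eqref{eq:bad} and Lemma \ref{lem:transfer}. Lemma \ref{lem:walk}(b) then gives $\delta[1,n]\le T+\Sigma$, as required.

Otherwise $\mu$ has order $n/\log n$, and a.a.s.\ $K\le n^{1-\gamma/4}$. By Lemmas \ref{lem:void} and \ref{lem:couple}, $[1,n]$ is a.a.s.\ open. Apply Lemma \ref{lem:glue}. Bound the defect of each resulting window by Lemma \ref{lem:walk}(b) when that lemma applies, and by $2L$ for the at most $K$ others. This gives
\[
\delta[1,n]\le4L+Tn/L+2LK+\Sigma\le(1+o(1))\mu
\]
a.a.s., and completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{cordes}
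M.~Cordes, M.~Duchin, Y.~Duong, M.-C.~Ho, and A.~P.~S\'anchez, \emph{Random nilpotent groups I}, arXiv:1506.01426.

\bibitem{dds}
K.~Delp, T.~Dymarz, and A.~Schaffer-Cohen, \emph{A matrix model for random nilpotent groups}, arXiv:1602.01454.

\bibitem{dt}
G.~Duchamp and J.-Y.~Thibon, \emph{Le support de l'alg\`ebre de Lie libre}, Discrete Math. \textbf{76} (1989).

\bibitem{erdos}
P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{ej}
M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, arXiv:0809.4095.

\bibitem{grimmett}
G.~Grimmett, \emph{Percolation}, second ed., Springer, Berlin, 1999.

\bibitem{harris}
P.~Harris, \emph{Random nilpotent groups of maximal step}, New York J. Math. \textbf{28} (2022), 1365--1371.

\bibitem{kassabov}
M.~Kassabov, \emph{Subspace arrangements and property T}, arXiv:0911.1983.

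\bibitem{mks}
W.~Magnus, A.~Karrass, and D.~Solitar, \emph{Combinatorial group theory}, revised ed., Dover, New York, 1976.

\bibitem{michos}
I.~Michos, \emph{On the support of the free Lie algebra: the Sch\"utzenberger problems}, arXiv:0807.3519.

\bibitem{ps}
Y.~Peres and A.~Sly, \emph{Mixing of the upper triangular matrix walk}, arXiv:1105.4402.

\bibitem{reut}
C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{stong}
R.~Stong, \emph{Random walks on the groups of upper triangular matrices}, Ann. Probab. \textbf{23} (1995), 1939--1949.

\end{thebibliography}

\end{document}
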